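\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Up}{\Upsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{A short construction of Delaunay type constant mean curvature
surfaces along a closed geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of S. Ma's theorem that a nondegenerate closed
geodesic in a Riemannian 3-manifold is surrounded by embedded constant mean
curvature surfaces of Delaunay type. Once the necks are allowed to slide
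along the geodesic, the construction needs only one linear estimate and one
contraction.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Earlier work and the main result}

Many constant mean curvature (CMC) surfaces with large mean curvature are
obtained by placing a small copy of a Euclidean model in a Riemannian
manifold and perturbing it. Ye \cite{Ye} did this with spheres, near a
nondegenerate critical point of the scalar curvature. Mazzeo and Pacard
\cite{MP-tubes} did it with cylinders, along a nondegenerate closed geodesic,
and Mahmoudi, Mazzeo and Pacard \cite{MMP} replaced the geodesic by a minimal
submanifold.

Between the cylinder and a chain of spheres lie the unduloids of Delaunay
\cite{Delaunay,Eells}, which model the ends of embedded CMC surfaces of finite
topology in $\R^3$ \cite{KKS}. Under symmetry assumptions on the metric,
Butscher and Mazzeo \cite{BM} constructed CMC chains of small spheres along a
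geodesic, and Bettiol and Piccione \cite{BP} obtained Delaunay type
hypersurfaces by bifurcation. The case without symmetry was settled by Ma
\cite{Ma}. The purpose of this paper is to give a simpler proof of that
result.

\begin{thm}[Ma]\label{rough}
Let $\Gamma$ be a simple closed geodesic with nondegenerate Jacobi operator in
a Riemannian manifold $(M^3,g)$, and let $\tau_0\in(0,\frac14)$. There is a
sequence $\eps_n\downarrow0$ such that, for every $n$, at least two embedded
Delaunay type surfaces along $\Gamma$, of size $\eps_n$ and with Delaunay
parameter close to $\tau_0$, have constant mean curvature $2/\eps_n$.
\end{thm}

The precise statement is Theorem \ref{precise}. It has the same admissible
sizes and the same estimates as \cite[Theorem 2.3]{Ma}. We also recover the
following variant from \cite{Ma}.

\begin{cor}\label{symmetric}
Nondegeneracy is not needed if, near $\Gamma$, the metric is invariant under
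rotations about $\Gamma$.
\end{cor}

\subsection{The idea of the proof}

After dilation by $1/\eps$ the surface has length of order $1/\eps$. On
rotationally symmetric functions, modulo the kernel, the inverse of its Jacobi
operator has size $\eps^{-2}$. The correction that one expects has size
$\eps$, so the quadratic terms are too large for an iteration. For this reason
the proof in \cite{Ma}, the only earlier one known to us, treats the
rotationally symmetric part as a nonlinear ODE. That ODE is solved by shooting
over $O(1/\eps)$ periods and is coupled to the other parts by a second fixed
point argument. The coupling relies on an explicit expansion of the mean
curvature and on two identities for its coefficients, the ``average 1'' and
``average 0'' lemmas.

The correction is large only because the necks move along the axis. Their
displacement $\xi$ has size $\eps$, but $\xi'$ has size $\eps^2$. We put $\xi$
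into the parametrization of the surface. By translation invariance the
Euclidean mean curvature then involves only $\xi'$ and $\xi''$, and the
ambient metric involves only $\eps\xi$. In the norm that measures these
quantities the inverse has size $\eps^{-1}$ and the solution has size
$\eps^2$, so the plain iteration contracts by a factor $O(\eps)$. No nonlinear
ODE has to be solved. The linear problem is triangular, so the ``average 0''
lemma is not needed. Nor do we compute the curvature terms in the mean
curvature: we need only two of their averages, and these follow from a
reflection and from the first variation formula.

Several ingredients are borrowed. The splitting into three modes goes back to
\cite{MP-tubes}. From \cite{Ma}, where some of these ideas are credited to
Pacard, we keep the coercivity of the high mode, the fact that the 1st mode
averages to the Jacobi operator of $\Gamma$, and the removal of the last
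obstruction by moving the starting point. Putting a variable phase into the
argument of a periodic profile is a familiar device in the stability theory of
wave trains \cite{DSSS,JNRZ}. The geometric Jacobi fields of the unduloid are
standard \cite{MP-ends}, and so is first order averaging for ODE \cite{SVM}.
Appendix \ref{app-averages} is in the spirit of the flux arguments of
\cite{KKS,BM}. No result of \cite{Ma} is used.

In Section \ref{sec-geometry} we describe the perturbation and expand the mean
curvature. In Section \ref{sec-linear} we invert the linear part, one mode at
a time. Section \ref{sec-existence} completes the proof. Two short
calculations on the Euclidean unduloid are placed in the appendices.

\section{Geometry of Delaunay type surfaces}\label{sec-geometry}

The mean curvature $H$ is the sum of the principal curvatures. Its sign is
chosen so that the first variation of area along a field $V$ is
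$\int H\ip{V}{N}\,dA$, where $N$ is the outward normal. We fix
$\tau_0\in(0,\frac14)$ and $\alpha\in(0,1)$. Constants may depend on $g$,
$\Gamma$, $\tau_0$ and $\alpha$, but never on the size $\eps$ or on the
starting point $p$ introduced below.

\subsection{The initial surface and its perturbations}

\subsubsection{Delaunay surfaces in $\R^3$}

For $\tau\in(0,\frac14)$ let $\phi=\phi_\tau(t)$ solve
\begin{equation}\label{delaunay}
\phi''=\phi^{-1}W^2-2W^3,\qquad
\phi(0)=\tfrac12(1-\sqrt{1-4\tau}),\qquad \phi'(0)=0,
\end{equation}
where $W=\sqrt{1+\phi'^2}$. This equation has the first integral
\begin{equation}\label{integral}
\phi W^{-1}-\phi^2=\tau .
\end{equation}
The solution is even and periodic, and oscillates between
$\phi_\pm=\frac12(1\pm\sqrt{1-4\tau})$. Let $T(\tau)$ be its least period. The
next fact is classical, and a proof is included in Appendix \ref{app-period}.

\begin{lem}\label{period}
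$T(\tau)$ is smooth and $dT/d\tau>0$.
\end{lem}

From now on $\phi=\phi_{\tau_0}$ and $T=T(\tau_0)$. Put
$\Up=(\cos\theta,\sin\theta)$. Equation (\ref{delaunay}) says that the
Delaunay surface $D\subset\R\times\R^2$, parametrized by
$X_0(t,\theta)=(t,\phi(t)\Up)$, has $H=2$. On $D$ we have
\begin{equation}\label{normal}
N\,dA=\phi\,(-\phi',\Up)\,dt\,d\theta .
\end{equation}
For a radial graph $(t,r(t,\theta)\Up)$, the function $r(H-2)$ is the
Euler--Lagrange expression of $\sqrt{r^2(1+r_t^2)+r_\theta^2}-r^2$. Its
linearization at $r=\phi$ is the Jacobi operator
\begin{equation}\label{jacobi}
\cL v=-(Pv_t)_t-Q(v_{\theta\theta}+v),\qquad
P=\phi W^{-3},\quad Q=(\phi W)^{-1}.
\end{equation}
Indeed, $P$ and $Q$ are the second derivatives of the Lagrangian in $r_t$ and
$r_\theta$. The term of order zero is determined by $\cL\cos\theta=0$, which
expresses invariance under translations.

\subsubsection{Fermi coordinates}

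Let $L_\Gamma$ be the length of $\Gamma$, let $\gamma:\R\to\Gamma$ be a unit
speed parametrization, and let $e_1,e_2$ be a parallel orthonormal normal
frame along $\gamma$. For $x\in\R$ and small $y\in\R^2$ put
\[
F(x,y)=\exp_{\gamma(x)}(y_1e_1+y_2e_2).
\]
Then $F(x+L_\Gamma,Ay)=F(x,y)$ for some $A\in O(2)$. In particular the matrix
$g(x,y)$ of $F^*g$ has bounded derivatives of all orders. Let $R(x)$ be the
symmetric $2\times2$ curvature matrix for which the Jacobi equation of
$\Gamma$ reads
\begin{equation}\label{jacobi-geodesic}
\eta_{xx}+R\eta=0 .
\end{equation}
Sections of the normal bundle $N\Gamma$ are maps $\eta:\R\to\R^2$ with
$\eta(x+L_\Gamma)=A\eta(x)$. Nondegeneracy means that no nonzero section
solves (\ref{jacobi-geodesic}).

We use only the following part of the usual expansion of the metric
\cite[Proposition 2.1]{MP-tubes}:
\begin{equation}\label{metric}
g(x,y)=\delta+h_x(y)+O(|y|^3),\qquad h_x(y)_{00}=-\ip{R(x)y}{y}.
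\end{equation}
Here $\delta$ is the Euclidean metric, the entries of $h_x(y)$ are quadratic
forms in $y$, and the index $0$ refers to the axis. The first formula holds
because the Christoffel symbols vanish on $\Gamma$. The second holds because
$\partial_xF$ is a Jacobi field along each normal geodesic, with initial value
$\gamma'$ and initial derivative zero.

\subsubsection{The precise statement}

\begin{Def}
A number $\eps>0$ is a proper size if $\ell=L_\Gamma/\eps$ is an integer
multiple of $T$.
\end{Def}

Throughout, $\eps$ is a small proper size. Given a starting point $p\in\R$ we
write $x=p+\eps t$. Functions on the unit normal bundle $SN\Gamma$ then become
functions on $\R\times S^1$ with
\[
v(t+\ell,A\Up)=v(t,\Up),
\]
a condition that does not involve $p$. (The surface $SN\Gamma$ is a torus or a
Klein bottle, and this makes no difference below.) We denote by
$C^{k,\alpha}$ the H\"older spaces of such functions. The norms
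$|\cdot|_{k,\alpha}$ and the sup norm $|\cdot|_0$ are taken over all $t\in\R$,
in the variables $(t,\theta)$. These are the norms $C^{k,\alpha}_\eps$ of
\cite{Ma}.

Let $\Pi_0$, $\Pi_1$, $\tilde\Pi$ be the projections onto the Fourier modes in
$\theta$ of order $0$, of order $1$, and of order at least $2$. We call these
the 0th, 1st and high mode. For a function $w$ on $SN\Gamma$ and a section
$\eta$ of $N\Gamma$, let $\mathcal{D}_{p,\eps}(w,\eta)$ be the image of
\[
(t,\theta)\mapsto
F\bigl(p+\eps t,\ \eps(\phi(t)+w(t,\theta))\Up+\eta(p+\eps t)\bigr).
\]

\begin{thm}\label{precise}
Let $\Gamma$ and $\tau_0$ be as in Theorem \ref{rough}. There are
$\eps_0,C>0$ with the following property. For every proper size $\eps<\eps_0$
there are two different smooth embedded surfaces of constant mean curvature
$2/\eps$, each of the form $\mathcal{D}_{p,\eps}(w_0+\tilde w,\eta)$, where
$w_0$ is in the 0th mode, $\tilde w$ is in the high mode, and
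\begin{equation}\label{main-estimate}
\eps|w_0|_{2,\alpha}+|\tilde w|_{2,\alpha}+|\eta|_0
+|\eta_x(p+\eps\,\cdot)|_{1,\alpha}\le C\eps^2 .
\end{equation}
\end{thm}

\subsubsection{Sliding the necks}

Until the last step we parametrize these surfaces in a different way. Let
$I=\int_0^T\phi'^2dt$. We split any $v\in C^{2,\alpha}$ as
\begin{equation}\label{splitting}
v=\xi(t)\phi'(t)+\ip{a(t)}{\Up}+u(t,\theta),
\end{equation}
where $\xi$ and $a$ are defined by
\begin{equation}\label{xi}
\xi(t)=\frac1I\int_t^{t+T}(\Pi_0v)(s)\,\phi'(s)\,ds,\qquad
\ip{a}{\Up}=\Pi_1v .
\end{equation}
Thus $\xi,a,u$ are of class $C^{2,\alpha}$ and depend linearly on $v$.
Moreover $\xi(t+\ell)=\xi(t)$, $a(t+\ell)=Aa(t)$ and $\Pi_1u=0$.

\begin{Def}
The surface $\Sigma_p(v)$ is the image of $F((p,0)+\eps X_v)$, where
\[
X_v(t,\theta)=\bigl(t-\xi(t),\ a(t)+(\phi(t)+u(t,\theta))\Up\bigr).
\]
With $\nabla=(\partial_t,\partial_\theta)$, we put
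\[
Jv=(\eps\xi,\ \eps a;\ \xi',\xi'',a',a'',u,\nabla u,\nabla^2u),\qquad
\|v\|=|Jv|_{0,\alpha},
\]
and $\cX=\{v\in C^{2,\alpha}:\xi(0)=0\}$, with the norm $\|\cdot\|$.
\end{Def}

For fixed $\eps$ this norm is equivalent to $|\cdot|_{2,\alpha}$, so $\cX$ is
a Banach space. If $\eps$ and $\|v\|$ are less than a small constant, then
$t\mapsto t-\xi(t)$ is a diffeomorphism of $\R/\ell\mathbb{Z}$, and
$\Sigma_p(v)$ meets each normal disc of a fixed tubular neighborhood of
$\Gamma$ in one star-shaped curve. Hence $\Sigma_p(v)$ is embedded and bounds
a compact region of that neighborhood.

\subsection{The mean curvature of $\Sigma_p(v)$}

We want to find a zero of
\[
\cM_p(v)=\phi\cdot\bigl(\eps H(\Sigma_p(v))-2\bigr)\in C^{0,\alpha}.
\]
To describe the effect of the ambient curvature, freeze $x$ and regard
$h_x(y)$ as a tensor field on $\R\times\R^2$ that does not depend on $t$. For
a constant vector $a\in\R^2$ put
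\begin{equation}\label{K}
K(x,t,\theta;a)=\phi(t)\,\frac{d}{d\lambda}\Big|_{\lambda=0}
H_{\delta+\lambda h_x}(D+a),
\end{equation}
where the mean curvature of the translate $D+a$ is taken in the metric
$\delta+\lambda h_x$, at the point $(t,a+\phi\Up)$. This expression is linear
in $h_x$ and its first derivatives at that point. It is therefore a polynomial
in $a$,
\[
K=E(x,t,\theta)+\ip{B(x,t,\theta)}{a}+K_2(x,t,\theta;a),
\]
with $K_2$ a quadratic form. The coefficients are $T$-periodic in $t$ and have
bounded derivatives. Also $K$ is unchanged when $(x,\Up,a)$ is replaced by
$(x+L_\Gamma,A\Up,Aa)$. So on setting $x=p+\eps t$, both $E$ and
$\ip{B}{a(t)}$ become functions on $SN\Gamma$. With this convention we define
$\cN_p$ by
\begin{equation}\label{expansion}
\cM_p(v)=\eps^2E+\cL v+\eps^2\ip{B}{a}+\cN_p(v).
\end{equation}

\begin{lem}\label{remainder}
For $\eps$ and $\|v\|$ less than a small constant, $\cM_p(v)\in C^{0,\alpha}$
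depends smoothly on $(p,v)$, and
\begin{gather*}
|\cN_p(0)|_{0,\alpha}\le C\eps^3,\qquad
|d\cN_p(v)\dot v|_{0,\alpha}\le C(\eps^2+\|v\|)\,\|\dot v\|,\\
|\partial_p\cM_p(v)|_{0,\alpha}\le C(\eps^2+\|v\|^2).
\end{gather*}
\end{lem}

\begin{proof}
The mean curvature of a parametrized surface $X$ is a universal smooth
function of $\nabla X$, $\nabla^2X$, the matrix $G$ of the ambient metric at
$X$, and the first derivatives $G'$ of that matrix. By scaling,
$\eps H(\Sigma_p(v))$ is the mean curvature of $X_v$ in the metric whose
matrix at $(t,y)$ is $g(p+\eps t,\eps y)$.

Denote the value of $Jv$ by $z=(z_0,z_1;j)$, so that $z_0=\eps\xi$ and
$z_1=\eps a$. The main point is that $\nabla X_v$ and $\nabla^2X_v$ depend
only on $(t,\theta,j)$, while
\[
G=g(q),\qquad G'=\eps\,(\partial g)(q),\qquad
q=\bigl(x-z_0,\ z_1+\eps(\phi+u)\Up\bigr).
\]
Hence $\cM_p(v)=m(p+\eps t,t,\theta;\eps,Jv)$ for a single function
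$m(x,t,\theta;\eps,z)$ of finitely many independent variables. It is defined
for $(\eps,z)$ in a fixed ball about $0$, and all its derivatives are bounded.
This gives the smooth dependence.

We expand $m$ at $(\eps,z)=0$, writing $O_3$ for terms of order at least
three. By (\ref{metric}),
\[
G=\delta+h_x(z_1+\eps\phi\Up)+O_3,\qquad
G'=\eps\,(\partial h_x)(z_1+\eps\phi\Up)+O_3 .
\]
Here $x$ may be frozen in $\partial h_x$, since $\eps(\partial_xg)(q)=O_3$. By
homogeneity, the two terms containing $h_x$ are $\eps^2$ times the values of
$h_x$ and $\partial h_x$ at $z_1/\eps+\phi\Up$. So (\ref{K}) gives
\begin{equation}\label{taylor}
m=m_0(t,\theta;j)+\eps^2E+\eps\ip{B}{z_1}+K_2(z_1)+O_3,
\end{equation}
where $m_0$ is $\phi(H-2)$ for $X_v$ in the Euclidean metric. It vanishes at
$j=0$. By (\ref{splitting}),
\[
X_v-X_0=(0,v\Up)-\xi\,\partial_tX_0+\ip{a}{\Up_\theta}(0,\Up_\theta),
\]
and the last two terms are tangent to $D$. Since $H$ is constant on $D$, they
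do not change it to first order. So the linear part of $m_0$, evaluated on
$Jv$, is $\cL v$.

It follows that $\cN_p(v)=n(p+\eps t,t,\theta;\eps,Jv)$, where $n$ is a
quadratic form in $z$ alone plus $O_3$. By Taylor's formula, $n|_{z=0}$ is a
multiple of $\eps^3$, and $\partial_zn$ is a combination of $\eps^2$ and the
components of $z$. Likewise, by (\ref{taylor}), $\partial_xm$ is a combination
of quadratic monomials in $(\eps,z)$. In each case the coefficients are
functions with bounded derivatives, so they are bounded in $C^{0,\alpha}$
after we substitute $x=p+\eps t$ and $z=Jv$. The three estimates follow from
the product inequality for H\"older norms.
\end{proof}

The next lemma contains all that we need to know about $E$ and $B$. A bar
denotes the mean over one period in $t$, with $x$ fixed. Put
\[
Z=(\phi',\cos\theta,\sin\theta),
\]
and define the $2\times2$ matrix $b(x,t)$ by
\[
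ba=\frac1\pi\int_{S^1}\ip{B}{a}\Up\,d\theta,\qquad\text{so that}\qquad
\Pi_1\ip{B}{a}=\ip{ba}{\Up}.
\]

\begin{lem}\label{averages}
For every $x$,
\[
\int_{S^1}\overline{EZ}\,d\theta=0,\qquad
\overline{P^{-1}}=\frac1{2\tau_0},\qquad
\bar b=-2\tau_0R(x).
\]
\end{lem}

This is proved in Appendix \ref{app-averages}.

\section{The Jacobi operator}\label{sec-linear}

\subsection{Preliminaries and the main estimate}

We measure right hand sides in the norm
\[
\|f\|_*=|f|_{0,\alpha}
+\sup_{0\le t\le\ell}\Bigl|\int_0^t\!\!\int_{S^1}fZ\,d\theta\,ds\Bigr| .
\]
The three projections are uniformly bounded in this norm. Since
$\ell=L_\Gamma/\eps$, we always have
\begin{equation}\label{crude}
\|f\|_*\le C\eps^{-1}|f|_{0,\alpha}.
\end{equation}
For functions with zero mean over a period, the factor $\eps^{-1}$ can be
saved.

\begin{lem}\label{oscillation}
Let $S(x,t)$ be smooth and $T$-periodic in $t$, with $\bar S=0$ and
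$|S|+|\partial_xS|\le\Lambda$ for $x\in[p,p+L_\Gamma]$. Then
\[
\Bigl|\int_0^tS(p+\eps s,s)\,ds\Bigr|\le C\Lambda\qquad(0\le t\le\ell).
\]
\end{lem}

\begin{proof}
Freezing $x$ on each full period shows that such a period contributes at most
$\eps\Lambda T^2$. There are at most $L_\Gamma/(\eps T)$ of them, and the
remaining interval contributes at most $\Lambda T$.
\end{proof}

Taking $S=\int_{S^1}EZ\,d\theta$ and using Lemma \ref{averages}, we get
\begin{equation}\label{E-bound}
\|E\|_*\le C .
\end{equation}

The aim of this section is the following result.

\begin{thm}\label{linear}
Let $\Gamma$ be nondegenerate and let $\eps$ be small. For every
$f\in C^{0,\alpha}$ there is a unique $(v,\omega)\in\cX\times\R$ with
\begin{equation}\label{linear-equation}
\cL v+\eps^2\ip{B}{a}-\omega\phi'=f,
\end{equation}
and $\|v\|+|\omega|\le C\|f\|_*$.
\end{thm}

The operator $\cL$ commutes with the three projections, and we treat the modes
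in turn.

\subsection{High mode}

\begin{lem}\label{high}
For $f\in\tilde\Pi C^{0,\alpha}$ there is a unique
$v\in\tilde\Pi C^{2,\alpha}$ with $\cL v=f$, and
$\|v\|\le C|f|_{0,\alpha}$.
\end{lem}

\begin{proof}
In this mode $\int_{S^1}v_\theta^2\ge4\int_{S^1}v^2$ for each $t$. So the
quadratic form of $\cL$ is coercive on $\tilde\Pi W^{1,2}(SN\Gamma)$, and the
Lax--Milgram theorem and elliptic regularity give a unique solution. The
periodic function $\mu(t)=\int_{S^1}v^2d\theta$ satisfies
\[
\tfrac12(P\mu')'=\int_{S^1}\bigl(Pv_t^2+Q(v_\theta^2-v^2)-fv\bigr)d\theta
\ge3Q\mu-\sqrt{2\pi\mu}\,|f|_0 .
\]
At a maximum of $\mu$ the left side is nonpositive. Hence $\mu\le C|f|_0^2$
everywhere. The local boundedness and interior Schauder estimates
\cite[Theorems 8.17 and 6.2]{GT}, applied on bands of fixed length, give
$|v|_{2,\alpha}\le C|f|_{0,\alpha}$. This is the claim, because here $\xi=0$,
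$a=0$ and $u=v$.
\end{proof}

\subsection{1st mode}

This is the only place where nondegeneracy is used.

\begin{lem}\label{first}
Let $\Gamma$ be nondegenerate and let $\eps$ be small. For
$f=\ip{f_1}{\Up}\in\Pi_1C^{0,\alpha}$ there is a unique
$v=\ip{a}{\Up}\in\Pi_1C^{2,\alpha}$ with
\[
-(Pa')'+\eps^2b(p+\eps t,t)\,a=f_1,
\]
and $\|v\|\le C\|f\|_*$.
\end{lem}

\begin{proof}
Put $Y=(\eps a,Pa')$ and $\hat A=\mathrm{diag}(A,A)$. The problem is
equivalent to
\begin{equation}\label{system}
Y'=\eps\,U(p+\eps t,t)\,Y-(0,f_1),\qquad
U=\begin{pmatrix}0&P^{-1}\mathrm{Id}\\ b&0\end{pmatrix},
\end{equation}
on $[0,\ell]$, with the boundary condition $Y(\ell)=\hat AY(0)$.

By Lemma \ref{averages}, the averaged system $Y_x=\bar U(x)Y$ is the Jacobi
equation (\ref{jacobi-geodesic}) written for $Y=(\eta,2\tau_0\eta_x)$. Let
$\Psi(x)$ be its fundamental matrix with $\Psi(p)=\mathrm{Id}$. Nondegeneracy
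says that $\Psi(p+L_\Gamma)-\hat A$ is invertible. The norm of the inverse is
continuous and periodic in $p$, hence bounded.

Let $\Phi(t)$ be the fundamental matrix of (\ref{system}) with
$\Phi(0)=\mathrm{Id}$. The difference $\Delta(t)=\Phi(t)-\Psi(p+\eps t)$
satisfies
\[
\Delta(t)=\eps\int_0^tU\Delta\,ds+\eps\int_0^t(U-\bar U)\Psi\,ds .
\]
The last term is $O(\eps)$ by Lemma \ref{oscillation}. Since
$\eps\ell=L_\Gamma$, Gronwall's inequality gives $|\Delta|\le C\eps$ on
$[0,\ell]$. So $\Phi$ is bounded there, and $\Phi(\ell)-\hat A$ has a bounded
inverse for small $\eps$.

Let $Y_*$ solve (\ref{system}) with $Y_*(0)=0$. Then
\[
Y_*(t)=\eps\int_0^tUY_*\,ds-\Bigl(0,\int_0^tf_1\,ds\Bigr),
\]
and Gronwall's inequality gives $|Y_*|\le C\|f\|_*$ on $[0,\ell]$. The unique
solution of the boundary value problem is
\[
Y(t)=Y_*(t)-\Phi(t)\bigl(\Phi(\ell)-\hat A\bigr)^{-1}Y_*(\ell).
\]
Thus $|Y|_0\le C\|f\|_*$. Equation (\ref{system}) improves this to
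$|Y|_{1,\alpha}\le C\|f\|_*$, which bounds $\eps a$, $a'$ and $a''$ in
$C^{0,\alpha}$.
\end{proof}

\subsection{0th mode}

\begin{lem}\label{zeroth}
For $f\in\Pi_0C^{0,\alpha}$ there is a unique
$(v,\omega)\in\Pi_0\cX\times\R$ with $\cL v=f+\omega\phi'$, and
$\|v\|+|\omega|\le C\|f\|_*$.
\end{lem}

\begin{proof}
Both $\phi'$ and $\partial_\tau\phi_\tau|_{\tau_0}$ solve $\cL v=0$ on $\R$.
By Lemma \ref{period} we may define
\[
\chi=-\frac{T}{dT/d\tau}\,\partial_\tau\phi_\tau\Big|_{\tau_0}-t\phi' .
\]
Differentiating $\phi_\tau(t+T(\tau))=\phi_\tau(t)$ in $\tau$ shows that
$\chi$ is $T$-periodic. The solution $t\phi'+\chi$ is unbounded, hence
independent of $\phi'$. So their Wronskian
$\kappa=P\bigl(\phi'(\phi'+\chi')-\phi''\chi\bigr)$ is a nonzero constant, and
\begin{equation}\label{substitution}
v=c\,\phi'+\sigma\chi,\qquad v'=c\,\phi''+\sigma(\phi'+\chi')
\end{equation}
is an invertible $T$-periodic change of unknowns from $(v,v')$ to
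$(c,\sigma)$. Put $\hat f=f+\omega\phi'$. Variation of constants, applied to
$v=(c-t\sigma)\phi'+\sigma(t\phi'+\chi)$, turns $\cL v=\hat f$ into
\begin{equation}\label{quadrature}
\sigma'=-\kappa^{-1}\phi'\hat f,\qquad c'=\sigma+\kappa^{-1}\chi\hat f .
\end{equation}

We need $\sigma$ and $c$ to be $\ell$-periodic and $\xi(0)$ to vanish. These
three conditions determine $\omega$, $\sigma(0)$ and $c(0)$ in turn. First,
$\sigma$ is periodic exactly when
\[
\omega=-\frac{T}{I\ell}\int_0^\ell f\phi'\,dt .
\]
Thus $|\omega|\le C\eps\|f\|_*$, and therefore
$|\sigma-\sigma(0)|_0\le C\|f\|_*$. Next, $c$ is periodic exactly when
$\sigma+\kappa^{-1}\chi\hat f$ has zero mean on $[0,\ell]$. This fixes
$\sigma(0)$, and with (\ref{quadrature}) it gives
\begin{equation}\label{c-sigma}
|\sigma|_{1,\alpha}+|c'|_{0,\alpha}\le C\|f\|_* .
\end{equation}
Finally, adding a constant to $c$ adds the same constant to $\xi$, so
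$\xi(0)=0$ fixes $c(0)$.

It remains to estimate $\|v\|$. From (\ref{xi}) and (\ref{substitution}),
\begin{align*}
I\,(\xi-c)(t)&=\int_t^{t+T}\bigl[(c(s)-c(t))\phi'(s)^2
+(\sigma\chi\phi')(s)\bigr]ds,\\
I\,\xi'(t)&=\bigl(c(t+T)-c(t)\bigr)\phi'(t)^2
+\bigl(\sigma(t+T)-\sigma(t)\bigr)(\chi\phi')(t).
\end{align*}
By (\ref{c-sigma}), $|\xi-c|_0$ and $|\xi'|_{1,\alpha}$ are at most
$C\|f\|_*$. The same then holds for $|\xi-c|_{1,\alpha}$, and for
$\eps|\xi|_0\le L_\Gamma|\xi'|_0$. Since
\[
u=(c-\xi)\phi'+\sigma\chi,\qquad
u'=(c-\xi)\phi''-\xi'\phi'+\sigma(\phi'+\chi'),
\]
it also holds for $|u|_{2,\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
The system is triangular. The 1st mode of (\ref{linear-equation}) involves
only $a$, and Lemma \ref{first} determines $a$. By (\ref{crude}),
\[
\|\eps^2\ip{B}{a}\|_*\le C|\eps a|_{0,\alpha}\le C\|f\|_* .
\]
Now apply Lemmas \ref{high} and \ref{zeroth} to the high mode and the 0th mode
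of $f-\eps^2\ip{B}{a}$.
\end{proof}

\section{Existence of the CMC surfaces}\label{sec-existence}

\subsection{The contraction}

\begin{lem}\label{fixed}
Let $\eps$ be small. There is a $C^1$ map
$p\mapsto(v_p,\omega_p)\in\cX\times\R$, defined for all $p\in\R$, with
\begin{equation}\label{reduced}
\cM_p(v_p)=\omega_p\phi',\qquad \|v_p\|\le C\eps^2,\qquad
\|\partial_pv_p\|\le C\eps .
\end{equation}
The surface $\Sigma_p=\Sigma_p(v_p)$ satisfies
$\Sigma_{p+L_\Gamma}=\Sigma_p$.
\end{lem}

\begin{proof}
Write $v=\mathcal{G}_pf$ for the solution in Theorem \ref{linear}. By
(\ref{expansion}), $\cM_p(v)$ is a constant multiple of $\phi'$ exactly when
$v$ is a fixed point of
\[
\mathcal{T}_p(v)=-\mathcal{G}_p\bigl(\eps^2E+\cN_p(v)\bigr).
\]
By (\ref{crude}), (\ref{E-bound}) and Lemma \ref{remainder}, there is a
constant $C_0$ with
\[
\|\mathcal{T}_p(0)\|\le C_0\eps^2,\qquad
\|d\mathcal{T}_p(v)\|\le C_0\eps^{-1}(\eps^2+\|v\|).
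\]
On the ball $\|v\|\le3C_0\eps^2$ the second bound is at most $\frac12$ for
small $\eps$. So $\mathcal{T}_p$ has a unique fixed point $v_p$ in this ball,
and $\|v_p\|\le2C_0\eps^2$.

The operator in (\ref{linear-equation}) is an isomorphism from $\cX\times\R$
to $(C^{0,\alpha},|\cdot|_{0,\alpha})$, and its inverse has norm at most
$C/\eps$. The differential of $(v,\omega)\mapsto\cM_p(v)-\omega\phi'$ at
$(v_p,\omega_p)$ differs from it by $O(\eps^2)$, so it has the same property.
By the implicit function theorem and uniqueness, $(v_p,\omega_p)$ is $C^1$ in
$p$, and
\[
\|\partial_pv_p\|\le C\eps^{-1}|(\partial_p\cM_p)(v_p)|_{0,\alpha}\le C\eps .
\]

The shift $v\mapsto v^+=v(\cdot+\ell,\cdot)$ is an isometry of $\cX$. The
parametrization of $\Sigma_{p+L_\Gamma}(v^+)$ is that of $\Sigma_p(v)$
composed with $t\mapsto t+\ell$. By uniqueness $v_{p+L_\Gamma}=v_p^+$, which
proves the last assertion.
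\end{proof}

\subsection{The energy and the end of the proof}

\begin{proof}[Proof of Theorems \ref{precise} and \ref{rough}]
We first write $\Sigma_p$ in the required form. Let $\xi,a,u$ be the parts of
$v_p$. By (\ref{reduced}) we have $|\xi|_{2,\alpha}\le C\eps$. So the inverse
$\beta$ of $t\mapsto t-\xi(t)$ satisfies
$|\beta-\mathrm{id}|_{2,\alpha}\le C\eps$ and $\beta(s+\ell)=\beta(s)+\ell$.
Substituting $t=\beta(s)$ gives
$\Sigma_p=\mathcal{D}_{p,\eps}(w_0+\tilde w,\eta)$, where
\begin{gather*}
w_0=\phi\circ\beta-\phi+(\Pi_0u)\circ\beta,\qquad
\tilde w(s,\theta)=(\tilde\Pi u)(\beta(s),\theta),\\
\eta(p+\eps s)=\eps a(\beta(s)).
\end{gather*}
Since $\eta_x(p+\eps s)=a'(\beta(s))\beta'(s)$, the estimate
(\ref{main-estimate}) follows from $\|v_p\|\le C\eps^2$.

It remains to choose $p$ so that $\omega_p=0$. As in \cite{Ma}, consider
\[
\cE(p)=\mathrm{Area}(\Sigma_p)-\frac2\eps\,\mathrm{Vol}(\Sigma_p),
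\]
where $\mathrm{Vol}$ is the enclosed volume. By Lemma \ref{fixed}, $\cE$ is a
periodic $C^1$ function. Because $\|\partial_pv_p\|\le C\eps$, the velocity of
the family $\Sigma_p$ in Fermi coordinates is
\[
V=\bigl(1-\eps\partial_p\xi,\ \eps\partial_pa+\eps(\partial_pu)\Up\bigr)
=(1,0)+O(\eps).
\]
Also $\nabla X_{v_p}=\nabla X_0+O(\eps^2)$, and $g=\delta+O(\eps^2)$ on
$\Sigma_p$. So (\ref{normal}) gives
$\ip{V}{N}\,dA=-\eps^2(\phi\phi'+O(\eps))\,dt\,d\theta$. By (\ref{reduced}) we
have $H-2/\eps=\omega_p\phi'/(\eps\phi)$, and therefore
\begin{align*}
\cE'(p)=\int_{\Sigma_p}\Bigl(H-\frac2\eps\Bigr)\ip{V}{N}\,dA
&=-\eps\,\omega_p\int_0^\ell\!\!\int_{S^1}
\bigl(\phi'^2+O(\eps)\bigr)d\theta\,dt\\
&=-2\pi L_\Gamma\Bigl(\frac IT+O(\eps)\Bigr)\omega_p .
\end{align*}
Hence, for small $\eps$, every critical point $p$ of $\cE$ has $\omega_p=0$.
The embedded surface $\Sigma_p$ then has $H=2/\eps$, and it is smooth by
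elliptic regularity.

If $\cE$ is not constant, a maximum point and a minimum point give two such
surfaces, and they differ because their energies do. If $\cE$ is constant,
every $p$ is critical, and we take $p=0$ and $p=\eps T/2$. By
(\ref{main-estimate}), these surfaces meet the normal disc at $\gamma(0)$ at
distances $\eps\phi_-+O(\eps^2)$ and $\eps\phi_++O(\eps^2)$ from its center.
So they are again different. This proves Theorem \ref{precise}. Theorem
\ref{rough} follows by listing the proper sizes below $\eps_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{symmetric}]
If $F^*g$ is invariant under rotations of $y$, then $E$ lies in the 0th mode
and $\cM_p$ preserves that mode. Repeat this section in $\Pi_0\cX$, where
$a=0$, with Lemma \ref{zeroth} in place of Theorem \ref{linear}. That lemma
does not use nondegeneracy. We obtain the conclusion of Theorem \ref{precise},
with $\tilde w=0$ and $\eta=0$.
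\end{proof}

\appendix

\section{The proof of Lemma \ref{period}}\label{app-period}

Put $\rho=\phi+\tau/\phi$. By (\ref{integral}) we have $W=1/\rho$, so
\[
T(\tau)=2\int_{\phi_-}^{\phi_+}\frac{\rho\,d\phi}{\sqrt{1-\rho^2}} .
\]
Substitute $\phi-\tau/\phi=\sqrt{1-4\tau}\,\sin s$, with $|s|\le\pi/2$. Then
\[
\rho^2=\sin^2s+4\tau\cos^2s,\qquad
\frac{\rho\,d\phi}{\sqrt{1-\rho^2}}=\phi\,ds,\qquad
2\phi=\rho+\sqrt{1-4\tau}\,\sin s .
\]
Hence
\[
T(\tau)=\int_{-\pi/2}^{\pi/2}\sqrt{\sin^2s+4\tau\cos^2s}\;ds .
\]
This is the perimeter of Delaunay's rolling ellipse. It is smooth in $\tau$
and has positive derivative.\qed

\section{The proof of Lemma \ref{averages}}\label{app-averages}

Fix $x$ and write $h=h_x$.

\paragraph{The first identity.}
The reflection $(t,y)\mapsto(-t,-y)$ preserves $D$ and its outward normal,
because $\phi$ is even. It preserves the tensor field $h$, because the entries
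of $h$ are even in $y$. So $E$ is even under
$(t,\theta)\mapsto(-t,\theta+\pi)$. Since $Z$ is odd under this map, $EZ$ has
zero integral over a period.

\paragraph{The second identity.}
By (\ref{delaunay}) and (\ref{integral}),
\[
P\,(t+\phi\phi')'=\phi W^{-3}(2W^2-2\phi W^3)=2\tau_0 .
\]
Divide by $P$ and take the mean, using that $\phi\phi'$ is periodic.
(Geometrically, $(t+\phi\phi')\cos\theta$ is the Jacobi field that tilts the
axis.)

\paragraph{The third identity.}
We work in $(\R/T\mathbb{Z})\times\R^2$, where $D$ is a closed surface
bounding a solid torus $\Omega$. For a metric $G$ let
$\cE_G=\mathrm{Area}_G-2\,\mathrm{Vol}_G$. For a symmetric tensor field $k$
put
\[
\cS(k)=\frac{d}{d\lambda}\Big|_{\lambda=0}\cE_{\delta+\lambda k}(D)
=\frac12\int_D\mathrm{tr}_Dk-\int_\Omega\mathrm{tr}\,k .
\]
Since $D$ is a critical point of $\cE_\delta$, the linear functional $\cS$
vanishes on the Lie derivative of $\delta$ along any vector field on this
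quotient. If $k$ has constant entries, then $k-k_{00}\,dt^2$ is the Lie
derivative of $\delta$ along
\[
\sum_{i=1}^2k_{0i}\,y_i\,\partial_t
+\frac12\sum_{i,j=1}^2k_{ij}\,y_j\,\partial_{y_i},
\]
a field that does not depend on $t$. On $D$ we have
$\mathrm{tr}_D\,dt^2=W^{-2}$ and $dA=\phi W\,dt\,d\theta$. So for constant $k$,
by (\ref{integral}),
\begin{equation}\label{tension}
\cS(k)=k_{00}\,\cS(dt^2)=\pi k_{00}\int_0^T(\phi W^{-1}-\phi^2)\,dt
=\pi\tau_0T\,k_{00}.
\end{equation}

In the metric $\delta+\lambda h$ the first variation formula reads
\[
\frac{\partial}{\partial a_i}\,\cE_{\delta+\lambda h}(D+a)
=\int_{D+a}(H-2)\ip{\partial_{y_i}}{N}\,dA .
\]
Differentiate it at $\lambda=0$, where $H=2$. By (\ref{normal}) and (\ref{K}),
\[
\nabla_a\,\cS\bigl(h(\cdot+a)\bigr)
=\int_0^T\!\!\int_{S^1}K(x,t,\theta;a)\,\Up\,d\theta\,dt .
\]
Both sides are polynomials in $a$, and we compare their linear parts. On the
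right it is $\pi T\,\bar b\,a$. The part of $h(y+a)$ that is quadratic in $a$
is the constant tensor $h(a)$. So by (\ref{tension}) and (\ref{metric}) the
linear part on the left is
\[
\nabla_a\,\cS(h(a))=-\pi\tau_0T\,\nabla_a\ip{R(x)a}{a}
=-2\pi\tau_0T\,R(x)a .
\]
Hence $\bar b=-2\tau_0R(x)$.\qed

\end{document}
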